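# A necessary and sufficient condition for the well-posedness of forward–backward SDEs, and their sharp $L^p$ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider all fully coupled forward–backward SDEs with random coefficients whose Jacobians lie in given compact convex sets. We prove that these equations are all uniquely solvable in $L^p$ if and only if there is one deterministic homogeneous function satisfying an explicit differential inequality and two sign conditions. This holds in all dimensions, for every $p\ge2$, on finite and infinite horizons, with $Z$ in the forward diffusion, and, for $p=2$, with jumps. It follows that, in the Brownian case, $L^2$ well-posedness always improves to $L^p$ well-posedness for some $p>2$. We then find the exact range of $p$ in the two classical regimes. On short horizons it is $(p-1)L_\sigma L_g<1$. Under the monotonicity condition it is $p<1+\sqrt{(L_\sigma+\mu)/(L_\sigma-\mu)}$.

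## 1. Introduction

We study the forward–backward stochastic differential equation (FBSDE)

$$
\begin{cases}
dX_t=b(t,X_t,Y_t,Z_t)\,dt+\sigma(t,X_t,Y_t,Z_t)\,dW_t, & X_0=\Phi(Y_0),\\
dY_t=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,dW_t, & Y_T=g(X_T),
\end{cases}\tag{1}
$$

with random Lipschitz coefficients. When $T=\infty$, integrability replaces the terminal condition. We address two questions.

**When is (1) well-posed?** Lipschitz continuity is not enough [1]. The known general results are sufficient conditions.

- Contraction arguments treat short horizons or weak coupling [1, 13].
- The method of continuation treats monotone coefficients [6, 15, 24]. Yong [20, 21] organized it around quadratic forms, which he called *bridges* and *Lyapunov operators*. Peng and Shi [14] extended it to $T=\infty$, and Yu [23] added jumps and the coupled initial condition.
- PDE methods treat nondegenerate Markovian equations [4, 9].
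- Ma, Wu, Zhang and Zhang [10] give a unified theory in dimension one, based on dominating Riccati ODEs. Some of their conditions are necessary for linear equations with constant coefficients. They leave higher dimensions open. There one has a blow-up alternative for the decoupling field [5] and results for special structures [7, 25].

Theorem 1 gives a necessary and sufficient condition in every dimension. It shows that the method of continuation becomes complete once non-quadratic bridges are allowed. Section 8 shows that neither quadratic bridges nor deterministic Riccati equations can give such a characterization.

**Is the $L^2$ solution an $L^p$ solution for some $p>2$?** This question was posed by Yong [22]. Write $L_\sigma$ for the Lipschitz constant of $\sigma$ in $z$, and $L_g$ for that of $g$.

Yong proved short-time $L^p$ solvability when $K_pL_\sigma L_g<1$, where $K_p>4$ is built from Burkholder–Davis–Gundy (BDG) constants; see also [26, Section 4]. Meng and Yang [11] obtained global results when $L_\sigma$ is sufficiently small. Xie and Yu [19] have short-time results under different structural assumptions, and [10, Theorem 8.3] treats some $p>2$ in dimension one.

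Corollary 2 answers the question positively for every well-posed class, with no smallness assumption. Theorem 3 finds the exact exponents. In particular, monotonicity does not give all moments.

The proofs use three ideas from elsewhere. We build a special function as a value function, as in Burkholder's method [3] and in converse Lyapunov theorems [12]. We smooth it by a variant of Krylov's shaking of coefficients [8]. The sharp exponents rest on Burkholder's inequality for differentially subordinate martingales [3, 18].

## 2. Setting and results

Fix $0<T\le\infty$ and $2\le p<\infty$. Let $W$ be a $d$-dimensional Brownian motion and $U$ an independent uniform variable on $(0,1)$. We use the augmentation of $\mathcal F_t=\sigma(U,W_s:s\le t)$, so initial data may be random. When $T=\infty$, everything that refers to the terminal condition is omitted.

Let $X\in\mathbb R^n$, $Y\in\mathbb R^m$ and $N=n+m$. Write
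$$w=(x,y),\qquad \theta=(w,z),\qquad F=(b,-f,\sigma),\qquad \ell(\theta)=|w|^{p-2}|\theta|^2 .$$
For an Itô process $dw=\beta\,dt+\xi\,dW$, we write $\xi=(\sigma;Z)$ for the upper $n$ and lower $m$ rows of $\xi$. Diffusion matrices carry the Euclidean norm, and linear maps carry the operator norm.

**Spaces.** If $T<\infty$, use the single interval $I_0=[0,T]$. If $T=\infty$, use $I_j=[j,j+1]$ for $j\ge0$. Put
$$\|w\|_{\mathbb S}^p=\sum_j\mathbb E\sup_{I_j}|w|^p,\qquad \|\varphi\|_{\mathbb H}^p=\sum_j\mathbb E\Big(\int_{I_j}|\varphi|^2dt\Big)^{p/2}.$$
Let $\mathbb H^p$ be the space of progressive processes with finite $\mathbb H$-norm. Let $\mathbb X^p$ be the Banach space of Itô processes with
$$\|w\|=\|w\|_{\mathbb S}+\|\beta\|_{\mathbb H}+\|\xi\|_{\mathbb H}<\infty .$$
An *$L^p$ solution* of (1) is a solution in $\mathbb X^p$. The equation has *$L^p$ data* if $F(\cdot,0)\in\mathbb H^p$ and $g(0),\Phi(0)\in L^p$. For $T=\infty$ and $p=2$, these are the usual square-integrable solutions on $[0,\infty)$.

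**Classes.** A *class* $\mathcal K=(\mathcal A,\mathcal G,\mathcal H)$ is a triple of nonempty compact convex sets of linear maps, acting between the same spaces as $F,g,\Phi$. Equation (1) *belongs to* $\mathcal K$ if $F$ is progressive, $g$ is $\mathcal F_T$-measurable, $\Phi$ is $\mathcal F_0$-measurable, and
$$F(t,\theta)-F(t,\theta')\in\mathcal A(\theta-\theta'),\quad g(x)-g(x')\in\mathcal G(x-x'),\quad \Phi(y)-\Phi(y')\in\mathcal H(y-y').$$
This holds if the coefficients are Lipschitz with Jacobians almost everywhere in these sets: mollify and integrate along segments. The usual initial condition corresponds to $\mathcal H=\{0\}$.

We call $\mathcal K$ *$L^p$-well-posed* if every equation in $\mathcal K$ with $L^p$ data has exactly one $L^p$ solution.

**Bridges.** Put
$$\mathcal LV(t,w;\beta,\xi)=\partial_tV+DV\cdot\beta+\tfrac12\operatorname{tr}(\xi^\top D^2V\,\xi).$$
A *$p$-bridge* is a deterministic function $V(t,w)$ that is $C^2$ on $\{w\ne0\}$, positively homogeneous of degree $p$ in $w$, independent of $t$ if $T=\infty$, and satisfies the following conditions.

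- **(B1)** For some $c>0$, $\ \mathcal LV\le-c\,\ell(\theta)$ whenever $w\neq0$, $\xi=(\sigma;z)$ and $(\beta,\sigma)\in\mathcal A\theta$.
- **(B2)** $V(0,Hy,y)<0$ for all $H\in\mathcal H$ and $y\ne0$.
- **(B3)** If $T<\infty$, then $V(T,x,Gx)>0$ for all $G\in\mathcal G$ and $x\ne0$. If $T=\infty$, then $V\ge0$ on some $n$-dimensional subspace.

Finally, the *residual* of $w\in\mathbb X^p$ in equation (1) is
$$\mathcal R(w)=\big((\beta,\sigma)-F(\cdot,\theta),\ X_0-\Phi(Y_0),\ Y_T-g(X_T)\big).$$
It lies in $\mathbb D^p=\mathbb H^p\times L^p(\mathcal F_0)\times L^p(\mathcal F_T)$, which carries the sum norm.

**Theorem 1.** *The following are equivalent.*

(a) *Every equation in $\mathcal K$ with affine coefficients and $L^p$ data has exactly one $L^p$ solution.*

(b) *$\mathcal K$ is $L^p$-well-posed.*

(c) *$\mathcal K$ has a $p$-bridge.*

*In that case $\|w-w'\|\le C\|\mathcal R(w)-\mathcal R(w')\|$ for all $w,w'\in\mathbb X^p$, with $C$ depending only on $\mathcal K,p,T$.*

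No estimate is assumed in (a) or (b), and no solvable reference equation is assumed in (c).

**Corollary 2.** *Let $\mathcal K$ be $L^p$-well-posed.*

(i) *It is $L^q$-well-posed for all $q\ge2$ near $p$. If the data are in both spaces, the two solutions coincide.*

(ii) *All sufficiently small closed neighbourhoods of $\mathcal K$ are $L^p$-well-posed.*

(iii) *It has a bridge of the form $|w|^pP(t,w/|w|)$, with $P$ a polynomial.*

We now define the two classical classes. Let $A_{\sigma z}$ be the block of $A$ that maps $z$ to $\sigma$.

The *Lipschitz class*, for $0<L_\sigma\le\Lambda$ and $L_g>0$, is given by
$$|A|\le\Lambda,\qquad |A_{\sigma z}|\le L_\sigma,\qquad |G|\le L_g,\qquad H=0 .$$

The *monotone class*, for $n=m$ and $0<\mu<L_\sigma\le\Lambda$, is given by $|A|,|G|,|H|\le\Lambda$, $\ |A_{\sigma z}|\le L_\sigma$, and
$$\langle b,y\rangle-\langle f,x\rangle+\langle\sigma,z\rangle\le-\mu|\theta|^2\ \text{ for }(b,-f,\sigma)=A\theta,\qquad\langle Gx,x\rangle\ge0,\qquad\langle Hy,y\rangle\le0 .$$

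**Theorem 3.** *Let $T<\infty$.*

(i) *If $(p-1)L_\sigma L_g<1$, the Lipschitz class is $L^p$-well-posed for all small $T$. If $(p-1)L_\sigma L_g\ge1$, it is not $L^p$-well-posed for any $T$.*

(ii) *The monotone class is $L^p$-well-posed for every $T$ if*
$$p<p_*:=1+\sqrt{\frac{L_\sigma+\mu}{L_\sigma-\mu}} .$$
*If $n\ge2$ and $\Lambda\ge\Lambda_0(\mu,L_\sigma)$, it is not $L^p$-well-posed for any $p\ge p_*$ and any $T$. For each $p>p_*$ it then contains a homogeneous linear equation, with deterministic $X_0$, whose unique $L^2$ solution has $\mathbb E|X_T|^p=\infty$.*

Theorem 4 in Section 7 extends the case $p=2$ of Theorem 1 to jumps.

These results characterize classes, not individual equations. An equation in an ill-posed class may be solvable for reasons that its Jacobians do not detect, such as Markovian nondegeneracy.

## 3. A bridge gives an a priori estimate

Define the *defects*
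$$\delta=\operatorname{dist}\big((\beta,\sigma),\mathcal A\theta\big),\qquad\delta_0(w)=\operatorname{dist}(x,\mathcal Hy),\qquad\delta_T(w)=\operatorname{dist}(y,\mathcal Gx).$$
They are Lipschitz and homogeneous of degree one. For $w\in\mathbb X^p$ put
$$\Delta(w)=\|\delta\|_{\mathbb H}+\|\delta_0(w_0)\|_p+\|\delta_T(w_T)\|_p,\qquad Q(w)=\mathbb E\int_0^T\ell(\theta)\,dt .$$
Hölder's inequality gives $Q(w)\le C\|w\|^p$. The proof of Theorem 1 passes through the estimate
$$\|w\|\le C\,\Delta(w)\qquad\text{for all }w\in\mathbb X^p.\tag{E}$$
For every equation in $\mathcal K$ we have $\Delta(w-w')\le\|\mathcal R(w)-\mathcal R(w')\|$. So (E) implies uniqueness and the last assertion of Theorem 1.

**Itô's formula.** Let $V$ have the smoothness and homogeneity of a bridge, and let $w\in\mathbb X^p$. Then $V(t,w_t)-\int_0^t\mathcal LV\,ds$ is a martingale on bounded intervals, with $\mathcal LV=0$ where $w=0$.

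To see this, note that $\xi=0$ almost everywhere on $\{w=0\}$, by the occupation times formula. The Hessian of $V$ is locally bounded, so Itô's formula follows by mollification. The stochastic integral is a martingale by BDG, because $\sup|w|^{p-1}(\int|\xi|^2)^{1/2}$ is integrable.

**Lemma A.** *For every $w\in\mathbb X^p$, $\ \|w\|^p\le C\,(Q(w)+\|\delta\|_{\mathbb H}^p)$.*

*Proof.* Fix $I=I_j$, with left endpoint $a$, and set
$$s=\sup_I|w|,\quad r^2=\int_I|Z|^2,\quad e^2=\int_I\delta^2,\quad q=\int_I|w|^{p-2}(|\theta|^2+\delta^2).$$
We have $|\beta|+|\xi|\le C(|\theta|+\delta)$. Hence on $I$ the drift of $|w|^p$ has total variation at most $Cq$, and its martingale part has bracket at most $Cs^pq$.

It follows that $\mathbb E|w_a|^p\le\mathbb E|w_t|^p+C\mathbb Eq$ for $t\in I$. Averaging over $t$ gives $\mathbb E|w_a|^p\le C\mathbb Eq$. By BDG,
$$\mathbb Es^p\le C\mathbb Eq+C\mathbb E(s^pq)^{1/2}.$$
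Since $q\le\int_I\ell+s^{p-2}e^2$, Young's inequality yields $\mathbb Es^p\le C\,\mathbb E(\int_I\ell+e^p)$.

Itô's formula for $|Y|^2$ gives $r^2\le Cs(s+r+e)+2|\int_IY\cdot Z\,dW|$. By BDG and Young's inequality, $\mathbb Er^p\le C\,\mathbb E(s^p+e^p)$. Now sum over $j$. ∎

**Proof that (c) implies (E).** Compare an arbitrary $(\beta,\sigma)$ with a nearest point of $\mathcal A\theta$. By (B1) and homogeneity,
$$\mathcal LV\le-c\ell+C|w|^{p-2}(|\theta|\delta+\delta^2)\le-\tfrac c2\,\ell+C|w|^{p-2}\delta^2.\tag{2}$$
By (B2), (B3) and compactness of the unit sphere, there is $c'>0$ with
$$V(0,w)\le-c'|w|^p+C\delta_0(w)^p,\qquad V(T,w)\ge c'|w|^p-C\delta_T(w)^p.\tag{3}$$
If $T=\infty$, we use $\mathbb EV(w_j)\to0$ in place of the second inequality. Itô's formula and Hölder's inequality now give
$$Q(w)\le C\big(\Delta(w)^p+\|w\|^{p-2}\Delta(w)^2\big).$$
Lemma A and Young's inequality give (E). ∎

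## 4. A bridge gives existence

Assume (c). We first solve one equation in $\mathcal K$ and then continue from it.

Fix constant $A\in\mathcal A$, $G\in\mathcal G$ and $H\in\mathcal H$, and let $\mathcal R_0$ be the residual map of this linear equation. We claim that $\mathcal R_0$ is onto $\mathbb D^p$. We must solve
$$dw=(B_1w+B_2Z+e^1)\,dt+(D_1w+D_2Z+e^2)\,dW,\tag{4}$$
with $X_0-HY_0=e_0$ and $Y_T-GX_T=e_T$. Here $B_i,D_i$ are the linear maps determined by $A$. The lower block of $D_2z$ is $z$, and the lower blocks of $D_1w$ and $e^2$ vanish.

The usual Riccati equation may blow up. We therefore let it evolve subspaces rather than matrices.

**Step 1: transversality.** *Let $K$ be an $m\times N$ matrix of rank $m$, with $V(t,\cdot)\ge0$ on $\ker K$ for some $t$. Then $z\mapsto KD_2z$ is invertible on $\mathbb R^{m\times d}$.*

Otherwise, for some $z\ne0$, the columns of $\xi=D_2z$ lie in $\ker K$. Apply (B1) at $(w,\lambda z)$ and let $\lambda\to\infty$. This gives $\operatorname{tr}(\xi^\top D^2V(t,w)\xi)<0$ for all $w\neq0$. Itô's formula with $t$ frozen yields $\mathbb EV(t,\xi W_1)<0$. This is impossible, since $\xi W_1\in\ker K$.

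Whenever $KD_2$ is invertible, put $\Gamma(K)=-(KD_2)^{-1}K$, a map from $\mathbb R^{N\times d}$ to $\mathbb R^{m\times d}$. It is smooth in $K$ and depends only on $\ker K$.

Fix a finite $T_1\le T$. The $n$-dimensional subspaces on which $V(t,\cdot)\ge0$ for some $t\le T_1$ form a compact subset of the Grassmannian. So $\Gamma$ is bounded on them.

**Step 2: a global Riccati flow.** Let $K_{T_1}$ have rank $m$, with $V(T_1,\cdot)\ge0$ on its kernel. Solve backwards in time
$$\dot K=-K\big(B_1+B_2\Gamma(K)D_1\big).\tag{5}$$
Take $t$ in the interval of existence and $w\in\ker K_t$. Start (4) from $w$ at time $t$, with $e^1=e^2=0$ and the feedback $Z=\Gamma(K)D_1w$. Then $d(Kw)=0$, so $w_{T_1}\in\ker K_{T_1}$. By (B1),
$$V(t,w)\ge\mathbb EV(T_1,w_{T_1})\ge0 .$$
Thus $V(t,\cdot)\ge0$ on $\ker K_t$, and $\Gamma(K_t)$ stays bounded.

Consequently $K$ solves a linear ODE with bounded coefficients. At the left end of its interval of existence it has a limit of rank $m$, and $V\ge0$ on the kernel of that limit. By Step 1 the solution extends. So it exists on all of $[0,T_1]$.

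**Step 3: solving (4).** Given $\eta_{T_1}\in L^p(\mathcal F_{T_1})$, solve the Lipschitz BSDE
$$d\eta=K\big[B_2\big(\Gamma e^2+(KD_2)^{-1}\zeta\big)+e^1\big]dt+\zeta\,dW$$
in $L^p$ (see [2]). Determine $w_0$ from
$$X_0-HY_0=e_0,\qquad K_0w_0=\eta_0 .$$
This $N\times N$ system is invertible, by (B2) and because $V(0,\cdot)\ge0$ on $\ker K_0$.

Now solve (4) forwards with
$$Z=\Gamma(D_1w+e^2)+(KD_2)^{-1}\zeta .$$
By (5), $d(Kw)=d\eta$. Hence $Kw=\eta$ on $[0,T_1]$.

If $T<\infty$, take $T_1=T$, $K_T=(-G,I)$ and $\eta_T=e_T$. This proves the claim.

If $T=\infty$, take $T_1=j\in\mathbb N$ and $\eta_j=0$, and let $\ker K_j$ be the subspace in (B3). The resulting solution on $[0,j]$ has $V(w_j)\ge0$. So the proof of (E) applies on $[0,j]$, with a constant independent of $j$.

Extend $\beta$ and $\xi$ by zero after time $j$. The triples $(w_0,\beta,\xi)$ are then bounded in the reflexive space $L^p\times\mathbb H^p\times\mathbb H^p$. Take a weak limit along a subsequence. On each bounded interval, the equation and the norm bound are closed convex conditions, so both pass to the limit. This proves the claim for $T=\infty$.

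**Step 4: continuation.** Let $\mathcal R_1$ be the residual map of any equation in $\mathcal K$ with $L^p$ data. By convexity, $\mathcal R_\alpha=(1-\alpha)\mathcal R_0+\alpha\mathcal R_1$ is the residual map of an equation in $\mathcal K$.

Suppose that $\mathcal R_\alpha$ is onto. By (E) it has a Lipschitz inverse, with a constant independent of $\alpha$. For $e\in\mathbb D^p$, the map
$$w\mapsto\mathcal R_\alpha^{-1}\big(e-(\alpha'-\alpha)(\mathcal R_1-\mathcal R_0)(w)\big)$$
is therefore a contraction whenever $|\alpha'-\alpha|$ is below a fixed threshold. So $\mathcal R_{\alpha'}$ is onto. After finitely many steps, $\mathcal R_1$ is onto.

This proves (c)⇒(b). The implication (b)⇒(a) is trivial.

## 5. Well-posedness gives a bridge

### Proof that (a) implies (E)

Suppose that $\|w^j\|=1$ and $\Delta(w^j)\to0$. Fix a dense sequence in $\mathcal A$. At each $(t,\omega)$, let $A^j$ be its first element with
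$$|(\beta^j,\sigma^j)-A^j\theta^j|\le\delta^j+|\theta^j|/j .$$
Choose $G^j$ and $H^j$ in the same way. The residual maps $\mathcal R^j$ of these linear equations satisfy $\|\mathcal R^jw^j\|\to0$.

All these objects are functionals of $(U,W)$. Partition $(0,1)$ into intervals $J_j$, and let $U_j$ be $U$ rescaled affinely from $J_j$ to $(0,1)$. Define one linear equation in $\mathcal K$ by using the coefficients $(A^j,G^j,H^j)(U_j,W)$ on the event $\{U\in J_j\}$.

By (a), its residual map $\mathcal R:\mathbb X^p\to\mathbb D^p$ is a bounded linear bijection, so it has a bounded inverse. But $\tilde w^j=1_{\{U\in J_j\}}w^j(U_j,W)$ satisfies
$$\|\mathcal R\tilde w^j\|/\|\tilde w^j\|=\|\mathcal R^jw^j\|\to0,$$
a contradiction. ∎

### Construction of the bridge

Assume (E).

**Step 1: a value function.** Let $\mathcal A^\varepsilon=\{A+A':A\in\mathcal A,\ |A'|\le\varepsilon\}$. A *control* is a pair $(A,Z)$ of processes, progressive for the filtration of $W$, such that $A_s\in\mathcal A^\varepsilon$ and $\mathbb E(\int_0^r|Z|^2)^{p/2}<\infty$ for all finite $r$. Its *trajectory* from $w\in\mathbb R^N$ is the solution of the forward linear SDE
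$$w_0=w,\qquad(\beta_s,\sigma_s)=A_s(w_s,Z_s),\qquad\xi_s=(\sigma_s;Z_s).$$
Define
$$v(t,w)=\sup\ \mathbb E\Big[\int_0^\tau\ell(\theta_s)\,ds+\Psi(w_\tau)\Big],$$
where the supremum is over controls, with the following conventions.

- If $T<\infty$, then $\tau=T-t$ and $\Psi=|w|^p-M\delta_T(w)^p$.
- If $T=\infty$, the supremum is also over bounded stopping times $\tau$ of $W$, and $\Psi=-M|w|^p$. In this case $v$ does not depend on $t$.

We claim that, for $\varepsilon$ small and $M$ large,
$$\Psi(w)-C\sqrt{T-t}\,|w|^p\ \le\ v(t,w)\ \le\ -|w|^p+M\delta_0(w)^p+Mt^{p/2}|w|^p,\tag{6}$$
where the two terms containing $t$ are omitted if $T=\infty$.

For the lower bound, take $Z=0$ and $A$ constant if $T<\infty$, and take $\tau=0$ if $T=\infty$.

For the upper bound, complete the trajectory to a process $\hat w\in\mathbb X^p$. If $T<\infty$, hold it at $w$ on $[0,t]$ and then run it with the shifted Brownian motion. If $T=\infty$, continue it after $\tau$ by $e^{-(s-\tau)}w_\tau$.

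On the controlled part, $\delta\le\varepsilon|\theta|$. For small $\varepsilon$, this contribution is absorbed into the left side of (E). In the two cases we obtain, respectively,
$$\|\hat w\|\le C\big(\delta_0(w)+\sqrt t\,|w|+\|\delta_T(w_\tau)\|_p\big),\qquad\|\hat w\|\le C\big(\delta_0(w)+\|w_\tau\|_p\big).$$
Also $|w|^p+\mathbb E|w_\tau|^p+Q(\hat w)\le C\|\hat w\|^p$. This proves (6) for large $M$.

Thus $v$ is locally bounded. It is $p$-homogeneous, by scaling $Z$. It is lower semicontinuous, because the payoff of each fixed control is continuous in $(t,w)$.

**Step 2: dynamic programming.** For every control and every finite $h>0$ with $t+h\le T$,
$$v(t,w)\ge\mathbb E\Big[\int_0^h\ell(\theta_s)\,ds+v(t+h,w_h)\Big].\tag{7}$$
Indeed, by Lindelöf's theorem, $v(t+h,\cdot)=\sup_iJ_i$ for the continuous payoffs $J_i$ of countably many controls. Fix $j$. After time $h$, use the control whose index is the first maximizer of $J_i(w_h)$ among $i\le j$, driven by the shifted Brownian motion. This gives (7) with $\max_{i\le j}J_i$ in place of $v(t+h,\cdot)$. Let $j\to\infty$ and use monotone convergence.

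**Step 3: smoothing.** Let $\rho$ be a smooth probability density on $N\times N$ matrices, supported in $\{|R-I|\le\eta\}$. Let $\chi$ be a smooth probability density supported in $(0,\eta')$. For $0\le t\le T-\eta'$ put
$$V_1(t,w)=\iint v(t+s,Rw)\,\chi(s)\rho(R)\,ds\,dR .$$
This function is $p$-homogeneous, and it is smooth on $\{w\neq0\}$. To check smoothness near $w^\circ\neq0$, write $w=P(w)w^\circ$ with
$$P(w)=I+(w-w^\circ)w^{\circ\top}/|w^\circ|^2 .$$
The change of variables $R\mapsto RP(w)$ moves the dependence on $w$ onto $\rho$ and a smooth Jacobian. It also shows that the $w$-derivatives of $V_1$ are bounded on the unit sphere independently of $\eta'$.

Take a constant control $(A,z)$ with $A\in\mathcal A$, and let $w_s$ be its trajectory. For $(\beta,\sigma)=A\theta$ and $\xi=(\sigma;z)$, write $R\xi=(\sigma^R;z^R)$ and $\theta^R=(Rw,z^R)$.

The linear map $\theta\mapsto\theta^R$ is within $C\eta$ of the identity. The linear map $\theta\mapsto(R\beta,\sigma^R)$ is within $C\eta$ of $A$. Hence, for small $\eta$,
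$$(R\beta,\sigma^R)=A^R\theta^R\ \text{ for some }A^R\in\mathcal A^\varepsilon,\qquad\ell(\theta^R)\ge\tfrac12\ell(\theta).$$
So $Rw_s$ is the trajectory of a control. Apply (7) to it and average over $\chi$ and $\rho$:
$$V_1(t,w)\ge\mathbb E\Big[\tfrac12\int_0^h\ell(\theta_s)\,ds+V_1(t+h,w_h)\Big].$$
Use Itô's formula, divide by $h$, and let $h\downarrow0$. This gives $\mathcal LV_1\le-\ell/2$ whenever $w\ne0$ and $(\beta,\sigma)\in\mathcal A\theta$.

**Step 4: the boundary conditions.** If $\delta_0(w)=0$, then $\delta_0(Rw)\le C\eta|w|$, and the same holds for $\delta_T$. So for small $\eta$ and $\eta'$, (6) shows that $V_1$ satisfies (B2). For $T<\infty$ it also shows that $V_1(T-\eta',x,Gx)>0$ for $x\ne0$ and $G\in\mathcal G$.

If $T<\infty$, set $V(t,w)=V_1(\lambda t,w)$ with $\lambda=1-\eta'/T$. For $(\beta,\sigma)\in\mathcal A\theta$, the spatial part of $\mathcal LV_1$ is bounded by $C_\eta\ell$. Hence
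$$\mathcal LV\le-\tfrac\lambda2\ell+(1-\lambda)C_\eta\ell\le-\tfrac14\ell$$
once $\eta'$ is small. Thus $V$ is a bridge.

If $T=\infty$, set $V=V_1$. Only (B3) remains. Fix constant $A\in\mathcal A$ and $H\in\mathcal H$. By (a), the homogeneous equation with $X_0=HY_0+a$ has a solution $w^a$, which we take to be linear in $a\in\mathbb R^n$.

By (B1), $V(w_0^a)\ge\mathbb E[V(w^a_j)\mid\mathcal F_0]$, and the right side tends to $0$ in $L^1$. So almost surely $V(w_0^a)\ge0$ for all rational $a$, and hence for all $a$. At any such sample point, $\{w_0^a:a\in\mathbb R^n\}$ is an $n$-dimensional subspace, because $X_0-HY_0=a$.

This completes the proof of Theorem 1. ∎

For $T<\infty$ the construction used only (E). So **on a finite horizon, (E) is equivalent to $L^p$-well-posedness.**

### Proof of Corollary 2

Let $V$ be the smooth bridge just constructed.

(i) For $|a|\le1$ and $(\beta,\sigma)\in\mathcal A\theta$, the product rule gives
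$$\mathcal L(|w|^aV)\le|w|^a(-c+C|a|)\,\ell(\theta).$$
So $|w|^{q-p}V$ is a $q$-bridge for $q$ near $p$.

For $T<\infty$, the two solutions coincide by uniqueness in the larger space. For $T=\infty$, repeat Section 4 in $\mathbb X^p\cap\mathbb X^q$. This is possible because (E) holds for the sum of the two norms, and the approximations in Step 3 of that section are the same for both exponents.

(ii) By (2) and (3), $V$ is also a bridge for a slightly larger class.

(iii) Add a small positive multiple of $|w|^p$ to $V$, so that (B3) is strict also when $T=\infty$. All three conditions are then stable under homogeneous perturbations that are $C^2$-small on the unit sphere. Approximate $V$ in $C^2$ near the sphere by a polynomial. ∎

## 6. The sharp exponents

In this section $T<\infty$ and $L=L_\sigma$. We use Burkholder's inequality in the following form ([3]; see [18] for vector-valued martingales in continuous time). If $\xi',\xi$ are matrix-valued integrands with $|\xi'|\le|\xi|$, and $p\ge2$, then
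$$\Big\|\int_0^T\xi'\,dW\Big\|_p\le(p-1)\Big\|\int_0^T\xi\,dW\Big\|_p.\tag{8}$$

### 6.1 Sufficiency

**Lemma B.** *Let $w\mapsto(u,v)$ be a linear isomorphism, and let $kk'(p-1)<1$. Suppose that for every $w\in\mathbb X^p$ the diffusion coefficients of $u$ and $v$ satisfy*
$$|\xi^u|\le k|\xi^v|+C(|w|+\delta).\tag{9}$$
*Then there is $h_0>0$, independent of $T$, with the following property. If $I=[a,a']$ has length at most $h_0$ and $|v_{a'}|\le k'|u_{a'}|+D$ for a random variable $D$, then*
$$\mathcal N:=\Big\|\sup_I|w|\Big\|_p+\Big\|\Big(\int_I|\xi|^2\Big)^{1/2}\Big\|_p\le C\big(\|w_a\|_p+\|D\|_p+\|\delta\|_{\mathbb H}\big).$$

*Proof.* Take $h_0\le1$, and put $r=\|w_a\|_p+\|D\|_p+\|\delta\|_{\mathbb H}+\sqrt{h_0}\,\mathcal N$. Then $\|\int_I|\beta|\,\|_p\le Cr$.

By radial truncation, write $\xi^u=\xi'+\xi''$ with $|\xi'|\le k|\xi^v|$ and $|\xi''|\le C(|w|+\delta)$. Let $\mathcal M=\int_I\xi^v\,dW$. By (8),
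$$\|\mathcal M\|_p\le\|v_{a'}\|_p+Cr\le k'\|u_{a'}\|_p+Cr\le kk'(p-1)\|\mathcal M\|_p+Cr .$$
So $\|\mathcal M\|_p\le Cr$. The Doob and BDG inequalities, together with (9), give $\mathcal N\le Cr$. For small $h_0$, the term $\sqrt{h_0}\,\mathcal N$ is absorbed. ∎

Suppose that a class has a 2-bridge $V$, and let $w\in\mathbb X^p$. Put
$$D_t^2=\mathbb E\Big[\delta_T(w_T)^2+\int_0^T\delta^2\,ds\ \Big|\ \mathcal F_t\Big].$$
By Jensen's inequality, $\|D_t\|_p\le\Delta(w)$. Conditional use of (2) and (3), with exponent 2, gives
$$V(t,w_t)\ge-CD_t^2,\qquad\text{and hence}\qquad\|w_0\|_p\le C\Delta(w).\tag{10}$$

**The Lipschitz class.** Assume $(p-1)LL_g<1$, and choose $a$ with $L_g^2<a<L^{-2}$. For $(\beta,\sigma)\in\mathcal A\theta$ we have
$$\mathcal L(a|x|^2-|y|^2)\le-c|z|^2+C_1|w|^2 .$$
So $a|x|^2-|y|^2+(C_1+1)(T-t)|w|^2$ is a 2-bridge for small $T$.

Apply Lemma B on $[0,T]$ with $u=L_gx$, $v=y$, $k=LL_g$, $k'=1$ and $D=\delta_T(w_T)$. Together with (10), this gives (E) for small $T$.

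**The monotone class.** Let $p<p_*$, and put
$$u=y+x/L,\qquad v=y-x/L,\qquad k=\sqrt{(L-\mu)/(L+\mu)} .$$
Then $p_*=1+1/k$.

For $s=A_{\sigma z}z$ we have $|s|\le L|z|$ and $\langle s,z\rangle\le-\mu|z|^2$. Therefore, for $z\ne0$,
$$\frac{|z+s/L|^2}{|z-s/L|^2}=\frac{|z|^2+|s|^2/L^2+2\langle s,z\rangle/L}{|z|^2+|s|^2/L^2-2\langle s,z\rangle/L}\le\frac{2-2\mu/L}{2+2\mu/L}=k^2 .$$
This proves (9).

For every small $\varepsilon>0$, the function $\langle x,y\rangle+\varepsilon(2t/T-1)|w|^2$ is a 2-bridge. Since $|u|^2-|v|^2=4\langle x,y\rangle/L$, (10) gives
$$|v_t|\le(1+C\varepsilon)|u_t|+C_\varepsilon D_t ,$$
with $C$ independent of $\varepsilon$.

Choose $\varepsilon$ so that $k(1+C\varepsilon)(p-1)<1$. Starting from the bound on $w_0$ in (10), apply Lemma B successively on a partition of $[0,T]$ of mesh at most $h_0$. This gives (E).

### 6.2 Sharpness

The next lemma is a continuous version of Burkholder's extremal examples.

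**Lemma C.** *Let $0<k<1$ and $0\le t_0<T$. There are real square-integrable Brownian martingales $u,v$ on $[0,T]$, equal to $1$ and $0$ respectively on $[0,t_0]$, and a predictable sign $\epsilon_t$, such that*
$$du=k\epsilon\,dv,\qquad|v_T|=u_T>0,\qquad\mathbb E\,u_T^{1+1/k}=\infty .$$

*Proof.* Let $B$ be a Brownian motion with local time $\lambda$ at zero. Put $v=B$ and
$$u=1-k\int\operatorname{sgn}(B)\,dB=1+k\lambda-k|B| .$$
Stop both at the first time $\tau$ at which $|v|=u$, that is, $|B|=(1+k\lambda)/(1+k)$.

Excursions of $|B|$ that reach height $a$ occur at rate $1/a$ per unit of local time [16, Chapter XII]. Hence
$$\mathbb P(\lambda_\tau>s)=\exp\Big(-\int_0^s\frac{1+k}{1+kr}\,dr\Big)=(1+ks)^{-(1+1/k)} .$$
So $\tau<\infty$ almost surely, and $u_\tau=(1+k\lambda_\tau)/(1+k)$ has finite moments exactly for orders below $1+1/k$. Up to time $\tau$ we have $|v|\le u\le1+k\lambda_\tau$, which is in $L^2$.

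Finally, realize $B$ through the deterministic time change of $\int_{t_0}^t(T-s)^{-1}dW^1_s$. This places the construction on $[t_0,T]$. ∎

**The Lipschitz class.** It suffices to work in the first coordinates. Let $p>2$ and $k=1/(p-1)\le LL_g$. Then $X=u/L_g$ and $Y=v$ solve
$$dX=(k\epsilon/L_g)Z\,dW,\qquad dY=Z\,dW,\qquad X_0=1/L_g,\qquad Y_T=L_g\operatorname{sgn}(v_T)X_T .$$
This equation belongs to the class. The difference of two $L^2$ solutions satisfies $\mathbb E|\hat Y_T|^2\le k^2\,\mathbb E|\hat Y_T|^2$, so the $L^2$ solution is unique. It is not in $L^p$, so there is no $L^p$ solution.

If $p=2$ and $LL_g\ge1$, take $\sigma=z/L_g$, $g=L_gx$, $b=f=0$ and $X_0=0$. Both $(X,Y)=(0,0)$ and $(X,Y)=(W/L_g,W)$ are solutions.

**The monotone class.** Let $n=2$ and $d=1$, and identify $\mathbb R^2$ with $\mathbb C$. Keep $k=1/(p_*-1)$. Fix $p>p_*$, and put
$$k_1=1/(p-1)<k,\qquad c=\mu\max(L,1/L).$$
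Choose $t_0$ with $k_1e^{2c(T-t_0)}\le k$. Take $u,v$ from Lemma C with parameters $k_1,t_0$, and set
$$Y_t=e^{-c(T-t)}v_t+i\,e^{c(T-t)}u_t,\qquad X_t=-L\,\overline{Y_t}.$$
Let $\kappa_t=k_1\epsilon_te^{2c(T-t)}1_{\{t>t_0\}}$, so that $|\kappa_t|\le k$. Direct differentiation gives
$$dX=-cLY\,dt+S_tZ\,dW,\qquad dY=-\frac cLX\,dt+Z\,dW,\qquad S_t=-L\,\frac{1-i\kappa_t}{1+i\kappa_t}.$$
We have $cL\ge\mu$, $c/L\ge\mu$, $|S_t|=L$, and
$$\operatorname{Re}S_t=-L\,\frac{1-\kappa_t^2}{1+\kappa_t^2}\le-L\,\frac{1-k^2}{1+k^2}=-\mu .$$
Since $|v_T|=u_T$, we also have $Y_T=GX_T$ with $G=-i\operatorname{sgn}(v_T)/L$. This map satisfies $\langle Gx,x\rangle=0$.

So the equation belongs to the monotone class when $\Lambda\ge\Lambda_0:=\max(cL,c/L,L,1/L)$. Its initial value $X_0$ is deterministic, and its unique $L^2$ solution has $\mathbb E|X_T|^p=\infty$. For larger $d$, apply $S_t$ to each column of $z$. For larger $n$, add coordinates with the same drifts, $\sigma=-Lz$ and $g=0$.

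Finally, if the class were $L^{p_*}$-well-posed, Corollary 2(i) would make it $L^p$-well-posed for some $p>p_*$. We have just excluded this. Theorem 3 is proved. ∎

**Remark (linear–quadratic control).** Moments are lost even in the scalar problem
$$\text{minimize }\ \mathbb E\Big[GX_T^2+\int_0^TR_t\alpha_t^2\,dt\Big],\qquad dX=\alpha\,dW,\quad X_0=1 .$$
Take $0<\kappa<1$ and use Lemma C with $k=\kappa^2$. Put $X=u-\kappa v$ and $Y=u+\kappa v$, with integrands $\alpha$ and $Z$. Then $Z=-R\alpha$ and $Y_T=GX_T$, for weights $R_t$ and $G$ that take only the two values $\big(\frac{1+\kappa}{1-\kappa}\big)^{\pm1}$.

By Itô's isometry the first variation of the cost vanishes at $\alpha$. By strict convexity, $\alpha$ is the unique optimal control. The optimal state has no moment of order $1+\kappa^{-2}$, and this order can be arbitrarily close to 2.

## 7. Jumps

Let $p=2$ and $d\ge1$. Add to the filtration an independent Poisson random measure with $\sigma$-finite intensity $\pi$ on a standard Borel space, and let $\tilde N$ be its compensated version. Put $\mathfrak h=\mathbb R^d\oplus L^2(\pi)$.

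For predictable $\xi=(\xi^c,\xi(\cdot))\in\mathfrak h^N$, read $\xi\,dW$ as
$$\xi^c\,dW+\int\xi(e)\,\tilde N(dt,de).$$
Thus $z\in\mathfrak h^m$, $\sigma\in\mathfrak h^n$ and $\theta_t=(w_{t-},Z_t)$. The generator becomes
$$\mathcal LV=\partial_tV+DV\cdot\beta+\tfrac12\operatorname{tr}(\xi^{c\top}D^2V\xi^c)+\int\big[V(t,w+\xi(e))-V(t,w)-DV\cdot\xi(e)\big]\pi(de).$$

Let $\mathcal A$ be a bounded convex set of bounded operators. Assume that for at least one $A\in\mathcal A$, the block $A_{\sigma z}$ is multiplication by an $n\times m$ matrix $S$, for instance $0$ or $-\mu I$.

**Theorem 4.** *Theorem 1 holds in this setting, with $p=2$.*

*Proof.* The proof in Sections 3–5 needs the following changes.

*Section 3.* Lemma A follows directly from $|\beta|+|\xi|\le C(|\theta|+\delta)$, Itô's isometry and Doob's inequality.

Since $V$ is 2-homogeneous, $DV$ is globally Lipschitz. So the jump integrand is $O(|\xi(e)|^2)$, and its gradient in $\xi(e)$ is $O(|\xi(e)|)$. The first bound justifies Itô's formula by mollification. Here $\xi^c=0$ almost everywhere on $\{w=0\}$, and only the Hessian term is dropped there. The second bound gives (2) for $w\ne0$, using approximate nearest points. Inequality (2) extends by continuity to $w=0$, $\xi^c=0$.

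*Section 4.* Use the distinguished $A$. Then $KD_2$ is multiplication by the $m\times m$ matrix $K\binom SI$. If this matrix annihilated some $y\ne0$, the argument of Step 1 would give a contradiction when applied to the $z$ that equals $y$ in the first Brownian coordinate and vanishes elsewhere. So $KD_2$ is invertible.

Equation (5) is still an ODE for an $m\times N$ matrix. Steps 2–4 are unchanged, using the $L^2$ solvability of Lipschitz BSDEs with jumps [17].

*Section 5.* Take a sequence that is dense in $\mathcal A$ for the strong operator topology. One exists because $\mathcal A$ is bounded and $\mathfrak h$ is separable. Controls are now strongly predictable for the filtration of both noises.

The construction uses stationary independent increments, the $L^2$ estimates for linear SDEs, and the fact that $Rw$ has integrand $R\xi$. All three remain valid. The bound $C_\eta\ell$ in Step 4 follows from the first bound on the jump integrand. ∎

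This contains the existence and uniqueness theorem of [23]. That theorem concerns monotone coefficients on $[0,\infty)$ and the weight $e^{\kappa t}$, with $0<\kappa<2\mu$. Multiplying the unknowns by $e^{\kappa t/2}$ removes the weight and replaces $\mu$ by $\mu-\kappa/2$.

Each increment of a Lipschitz monotone map is produced by a linear map with the same constants: use a rotation–dilation on a plane containing the two vectors, and a scalar on its orthogonal complement. So the equation belongs to a class for which $\langle x,y\rangle-\varepsilon|w|^2$ is a bridge. The subspace in (B3) is $\{x=y\}$.

## 8. Why simpler criteria fail

Both examples have $p=2$, $T<\infty$ and $m=d=1$. The classes are those of the linear equations
$$dX=S_tZ\,dW,\qquad dY=Z\,dW,\qquad X_0=0,\qquad Y_T=G\cdot X_T,$$
with $S_t,G\in\mathbb R^n$ constrained in the $\ell^1$ and $\ell^\infty$ norms.

**Quadratic bridges are not enough.** Let $n=16$, $|S|_\infty\le\frac14$ and $|G|_1\le1$. Put
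$$V=\Big(\sum_ix_i^4+\frac{y^4}{25}\Big)^{1/2}-y^2-\varepsilon t|w|^2 .$$
By Cauchy–Schwarz, half the second derivative of the first term in the direction $(Sz,z)$ is at most
$$3\big(\tfrac1{16}+\tfrac1{25}\big)^{1/2}z^2\le0.97z^2 .$$
This gives (B1). Condition (B2) is clear. Condition (B3) holds for small $\varepsilon$, because $|G\cdot x|\le|x|_\infty$. So the class is $L^2$-well-posed.

Suppose that some bridge had $V(T,\cdot)=q$, a quadratic form. Letting $z\to\infty$ in (B1) gives $q(S,1)<0$. Averaging over $S\in\{\pm\frac14\}^{16}$ yields
$$\tfrac1{16}\sum_iq(e_i,0)+q(0,1)<0 .$$
But (B3) gives $q(e_i,\pm1)>0$, and hence $q(e_i,0)+q(0,1)>0$ for every $i$. This is a contradiction.

**Deterministic equations are not a sufficient test.** Let $n=3$, $|S|_1\le0.9$ and $|G|_\infty\le1$. Then $1-G\cdot S\ge0.1$. Every affine equation in this class with deterministic $S_t$ and $G$ is uniquely solvable, because the process $Y-G\cdot X$ decouples it. Its Riccati equation is $\dot P=0$. Nevertheless, uniqueness fails in the class.

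Take $0=t_0<t_1<\cdots$ increasing to $T$. Write
$$\epsilon_i=\operatorname{sgn}(W_{t_{i+1}}-W_{t_i})=\int_{t_i}^{t_{i+1}}\varphi_i\,dW .$$
Let $J=\min\{i:\epsilon_i\ne\epsilon_0\}$ and $\lambda=4/3$. On $[t_i,t_{i+1})$ put
$$Z=\lambda^i1_{\{i\le J\}}\varphi_i,\qquad S=0.9\,e_{i\bmod3},$$
where $e_0,e_1,e_2$ is the standard basis. Start from $X_0=Y_0=0$. Since $\mathbb P(J\ge i)=2^{1-i}$ for $i\ge1$ and $\lambda^2<2$, we have $Z\in\mathbb H^2$.

With congruences taken modulo 3, set
$$r=\lambda^J-\sum_{i<J,\ i\equiv J}\lambda^i\in\big[\tfrac{10}{37},1\big]\lambda^J,\qquad s=\sum_{i<J,\ i\not\equiv J}\lambda^i\in\big[\tfrac34,3\big]\lambda^J .$$
Then $|Y_T|=|s-r|\le0.9(s+r)=|X_T|_1$. So $Y_T=G\cdot X_T$ for some $\mathcal F_T$-measurable $G$ with $|G|_\infty\le1$. This is a nonzero solution of a homogeneous equation in the class.
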